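\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\vq}{v_{\tt q}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\bphi}{\bar\varphi}

\begin{document}
\title{Auctions with Contract Design:\\ Full Pass-Through Against All Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an auction with contract design, bidders sink hidden investments in quality before they bid, and the auctioneer may reward the winner for the quality she delivers. Bu et al.\ (2026) showed that, with many bidders, the best \emph{linear} contract passes the auctioneer's entire value for quality to the winner. Their theorem concerns standard auctions, symmetric equilibria, i.i.d.\ one-dimensional types, and a linear value for quality.

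We prove that the second-price auction with full pass-through is asymptotically optimal among \emph{all mechanisms, all contracts, and all equilibria} in which every bidder's chance of winning vanishes. Types may be multidimensional and correlated through a common state, and the value for quality need not be linear. More precisely, suppose that the surplus is at most $V$ and that no bidder wins with probability above $1/k$ in any state. Then no mechanism earns more than $Ve^{-H_k}+o(1)$ above full pass-through, where $H_k$ is the $k$-th harmonic number. The factor $e^{-H_k}$ is best possible for every $k$.

In the original model we go further. If hazard rates are monotone or actions are identifiable, we find the jointly optimal mechanism and contracts for every number $n$ of bidders, and we characterize when full pass-through is asymptotically optimal with no restriction on winning probabilities. For smooth densities, we show that its loss against the best symmetric mechanism is $(\kappa+o(1))/n^2$ with an explicit constant $\kappa$.
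\end{abstract}

\section{Introduction}
A platform has one ad slot to sell. Before the sale, each advertiser decides how much to spend on her ad, and this money is gone whether or not she wins. The platform cannot see the spending. It does see the quality $q$ of the ad that is shown, and it values this quality at $\Omega(q)$. Besides running an auction, it can therefore promise the winner a reward $T(q)$. The same situation arises when a government awards a concession, or a firm runs a design competition, after the candidates have prepared their proposals.

\citet{bu2026} introduced this model and obtained a simple rule for it. Suppose that $\Omega(q)=\omega q$, that types are i.i.d.\ and one-dimensional, and that bidders play the symmetric equilibrium of a second-price auction. Among the contracts $T(q)=tq$, the choice $t=\omega$ maximizes the revenue in the limit of many bidders (their Theorems~3.7 and~B.3). They call this \emph{full pass-through}, and they extend it to other standard auctions by revenue equivalence.

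That theorem optimizes a single parameter. An auctioneer could also use nonlinear contracts, menus, reserve prices and entry fees, or she could treat bidders unequally to keep them from duplicating their investments. Bu et al.\ leave open the cases of nonlinear contracts, nonlinear $\Omega$ and correlated types, as well as the joint choice of mechanism and contract. We take up three questions.
\begin{enumerate}
\item How much can an arbitrary mechanism with arbitrary contracts gain over full pass-through?
\item What is optimal for a fixed number of bidders, and how fast does full pass-through approach it?
\item When does it pay to treat identical bidders unequally in a large market?
\end{enumerate}

\subsection{Our Results}
We call the second-price auction with $T=\Omega$ the \emph{pass-through auction}. A \emph{design} is any mechanism, with any quality-contingent transfers, together with an individually rational equilibrium.

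Our main result, Theorem~\ref{thm:main}, answers the first question. It allows arbitrary types that are i.i.d.\ given a common state. Values, costs and quality distributions may all depend on the type, and no monotonicity, separability or linearity is assumed. Let $R_n$ be the worst revenue of a symmetric equilibrium of the pass-through auction with $n$ bidders, and let $V$ bound the surplus. If no bidder wins with probability above $1/k$ in any state, then the design earns at most
\[
R_n+\varepsilon_n+Ve^{-H_k},\qquad\text{where }\ \varepsilon_n\to0\ \text{ and }\ \sum_{n\ge2}\frac{\varepsilon_n}{n}\le 2V .
\]
Here $\varepsilon_n$ does not depend on the design, and $e^{-H_k}<0.562/k$. The last term can be dropped if all bidders use the same investment strategy. In general the factor $e^{-H_k}$ cannot be lowered for any $k$, even with two actions, uniform types and linear $\Omega$ (Proposition~\ref{prop:tight}). So a design can beat full pass-through in a large market only by giving some bidder a non-vanishing share of it.

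For the other two questions we return to the one-dimensional types of Bu et al., keeping $\Omega$ arbitrary. Theorem~\ref{thm:finite} gives the optimal design for every $n$, also for non-identical bidders, if hazard rates are monotone or actions are statistically identifiable. In the first case, the optimal contract is full pass-through minus the winner's information rent. The revenue formula can fail when neither condition holds. Theorem~\ref{thm:rate} shows that, for smooth densities, the pass-through auction trails the best symmetric design by $(\kappa+o(1))/n^2$.

Theorem~\ref{thm:iff} answers the third question with a condition that involves only one bidder's action strategy. For example, with two actions and types uniform on $[0,B]$, suppose that investing is worthwhile for the highest type under full pass-through. Then the pass-through auction is asymptotically optimal among all designs if and only if $\Omega_2-\Omega_1\le B(\nu_1+\nu_2)$, in the notation of Sect.~\ref{sec:prelim}.

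\subsection{Related Work}
\paragraph{Auctions with contracts.}
The closest work is \citet{bu2026}, from which we take the model, the natural bidding strategy, and the use of a potential function over threshold strategies. In \citet{laffont1987}, \citet{mcafee1987} and \citet{che1993}, effort or quality is supplied only after the winner is chosen, so losers waste nothing. The idea of weakening a contract by the inverse hazard rate comes from that literature.

\paragraph{Investment and entry before an auction.}
It is well known that Vickrey payments align private investment and entry incentives with welfare \citep{rogerson1992,levin1994,stegeman1996}; see \citet{quint2026} for symmetric equilibria in ad auctions. Lemma~\ref{lem:eq} is a version of this principle. \citet{moreno2011} show that revenue and surplus coincide asymptotically in an entry model with independent private entry costs. Lemma~\ref{lem:rents} proves that rents vanish for general investments and correlated types. Neither statement bounds the revenue of asymmetric designs, which is the main content of Theorem~\ref{thm:main}.

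\paragraph{Optimal mechanisms with sunk costs.}
\citet{celik2009} describe optimal auctions with participation costs by cutoffs and show that they can be asymmetric. \citet{gershkov2021} treat hidden investments without quality-contingent transfers. \citet{aks2024} let the auctioneer value quality, which is chosen directly and is contractible before the allocation; they find the optimal symmetric mechanism and study asymmetric optima for two firms. \citet{aks2026} solve regular asymmetric problems whose revenue is nonlinear in winning probabilities. Our virtual surplus is the analogue of the relaxed objective of \citet{aks2024}. In our setting the action is hidden and only the winner's random quality is seen, so the work lies in attaining that objective.

\paragraph{Techniques.}
We use the ironing of \citet{myerson1981}. Lemma~\ref{lem:select} starts from inequalities of the kind studied by \citet{border1991}, and it may be read as an additive correlation-gap bound \citep[cf.][]{yan2011} that improves as winning probabilities shrink. Lemma~\ref{lem:exchange} is an exchange argument in the style of laminar concavity \citep{murota2003}.

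\subsection{Structure of This Paper}
Sect.~\ref{sec:prelim} sets up the model. Sect.~\ref{sec:spa} proves the main theorem and its tightness. Sect.~\ref{sec:finite} treats finite $n$, and Sect.~\ref{sec:unrestricted} treats unrestricted designs in large markets. Sect.~\ref{sec:conclusion} lists what remains open. The appendices contain one deferred proof and two counterexamples.

\section{Preliminaries}\label{sec:prelim}
Write $[m]=\{1,\dots,m\}$, $x_+=\max\{x,0\}$ and $H_k=1+\frac12+\dots+\frac1k$. All spaces are standard Borel, and all maps are measurable.

\paragraph{Bidders: the general model.}
There are $n\ge2$ bidders and one slot. A state $\zeta$ is drawn, and given $\zeta$ the types are i.i.d.\ from a distribution $\mathcal D_\zeta$ on a set $\Theta$. A bidder observes only her own type, which may include any signal about $\zeta$. She takes a hidden action $j\in[m]$ at a bounded cost $c_j(\theta)\ge0$, where $c_1\equiv0$.\footnote{Bu et al.\ allow a constant $c_1\geq0$. Subtracting it from all costs changes neither equilibria nor revenue.} If she wins, a quality $q$ is drawn from a distribution $\mathbf s_j(\theta)$, independently of everything else. She then receives $v(\theta,q)$ and the auctioneer receives $\Omega(q)$, where $v$ and $\Omega$ are bounded and nonnegative. Her \emph{surplus} is
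\[
w_j(\theta)=\E_{q\sim\mathbf s_j(\theta)}[v(\theta,q)+\Omega(q)]\in[0,V].
\]

\paragraph{The baseline model.}
This is the setting of \citet{bu2026}, except that $\Omega$ need not be linear. Types are i.i.d.\ on $[0,B]$ with distribution function $D$ and positive density $d$. Costs and quality distributions do not depend on the type, and $v(\theta,q)=\theta\vq(q)$. With $\nu_j=\E_{\mathbf s_j}[\vq]$ and $\Omega_j=\E_{\mathbf s_j}[\Omega]$, we assume $0=c_1<\dots<c_m$ and $0<\nu_1<\dots<\nu_m$. We write
\[
S_j(g)=g\nu_j+\Omega_j,\qquad \bar w_j=S_j(B),
\]
so that $w_j(\theta)=S_j(\theta)$, and we take $V=\max_j\bar w_j$.

\paragraph{Large markets.}
The primitives stay fixed as $n$ grows. Mechanisms, contracts and equilibria may change with $n$.

\paragraph{Mechanisms and contracts.}
The bidders simultaneously choose actions and messages, and they may randomize independently. A \emph{mechanism} uses the messages and its own randomness to pick at most one winner. Transfers to or from any bidder may depend on the messages, this randomness, and the winner's quality; their expectations are finite. Utilities are quasilinear. \emph{Revenue} is the auctioneer's expected net receipts plus her expected benefit $\Omega(q)$.

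\subsection{Strategies, Equilibria, and Designs}
An \emph{action strategy} maps types to distributions on $[m]$. Equilibrium means Bayes Nash equilibrium, with constraints imposed on almost every type.

\begin{definition}
A \emph{design} is a mechanism together with an equilibrium that gives every bidder nonnegative interim utility. It is \emph{symmetric} if all bidders use the same action strategy. For an integer $k\ge1$, it is \emph{$k$-dispersed} if, conditional on almost every state, each bidder wins with probability at most $1/k$.
\end{definition}

Every design is $1$-dispersed. With independent types, $k$-dispersion simply bounds the ex-ante winning probabilities.

The \emph{pass-through auction} is the second-price auction without reserve in which the winner is paid $T(q)=\Omega(q)$. Once action $j$ is chosen, it is dominant to bid $w_j(\theta)$. Like Bu et al., we assume these natural bids. A bidder whose highest rival bid is $M$ then has utility $(w_j(\theta)-M)_+-c_j(\theta)$.

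For an action strategy $\sigma$, let $C(\sigma)$ be its expected cost, and let $F_\sigma(y)$ be the probability, given $\zeta$, that a bidder using $\sigma$ has surplus at most $y$. Both are affine in $\sigma$. If everyone uses $\sigma$ and the highest surplus wins, welfare is
\[
W_n(\sigma)=\E_\zeta\int_0^V\bigl(1-F_\sigma(y)^n\bigr)\,dy-nC(\sigma).
\]
Put $W_n^*=\sup_\sigma W_n(\sigma)\in[0,V]$.

\section{Second-Price Auction: Equilibria and Optimality of Full Pass-Through}\label{sec:spa}
This section works in the general model. The argument has three steps.
\begin{enumerate}
\item Symmetric equilibria of the pass-through auction have welfare $W_n^*$ (Lemma~\ref{lem:eq}).
\item The bidders' share of this welfare vanishes (Lemma~\ref{lem:rents}).
\item The welfare of a $k$-dispersed design exceeds $W_n^*$ by at most $Ve^{-H_k}$ (via Lemma~\ref{lem:select}).
\end{enumerate}

\subsection{Equilibrium Analysis}
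Since $(w-M)_+=\int_0^V\mathbf 1\{M\le y<w\}\,dy$, a bidder who uses $\tau$ while her rivals use $\sigma$ has ex-ante utility
\[
u_n(\tau,\sigma)=\E_\zeta\int_0^V F_\sigma^{n-1}(1-F_\tau)\,dy-C(\tau).
\]

\begin{lemma}\label{lem:eq}
The symmetric equilibria of the pass-through auction are exactly the maximizers of $W_n$, and at least one exists.
\end{lemma}
\begin{proof}
The function $W_n$ is concave, and its derivative at $\sigma$ in the direction $\tau-\sigma$ is $n(u_n(\tau,\sigma)-u_n(\sigma,\sigma))$. Hence $\sigma$ maximizes $W_n$ if and only if it is a best response to itself.

Let $\bar{\mathcal D}$ be the marginal distribution of a type. The strategies form a closed, bounded, convex subset of $L^2(\bar{\mathcal D};\mathbb R^m)$, which is weakly compact. As $\E_\zeta|F_\sigma(y)-F_\tau(y)|\le\|\sigma-\tau\|_{L^1}$, the function $W_n$ is norm continuous. Being concave, it is weakly upper semicontinuous, so it attains its maximum.
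\end{proof}

Let $R_n$ be the infimum of the revenue over symmetric equilibria, and put $\varepsilon_n=W_n^*-R_n$. Revenue is welfare minus the bidders' utilities, so $\varepsilon_n$ is the supremum of $nu_n(\sigma,\sigma)\ge0$ over these equilibria.

\begin{lemma}[Vanishing Rents]\label{lem:rents}
The sequence $W_n^*$ converges, $\varepsilon_n\to0$, and $\sum_{n\ge2}\varepsilon_n/n\le2V$.
\end{lemma}
\begin{proof}
Fix a symmetric equilibrium $\sigma$ for $n$ bidders, write $F=F_\sigma$, and let $l$ more bidders use $\sigma$. Then
\[
l\,u_n(\sigma,\sigma)-\bigl(W_{n+l}(\sigma)-W_n(\sigma)\bigr)
=\E_\zeta\int_0^V F^{n-1}(1-F)\sum_{t=1}^l(1-F^t)\,dy .
\]
We have $1-F^t\le t(1-F)$. Also $\binom{n+1}2F^{n-1}(1-F)^2\le1$, since this is a binomial probability. Using $W_n(\sigma)=W_n^*$ and taking the supremum over equilibria, we get
\begin{equation}\label{eq:growth}
W_{n+l}^*-W_n^*\ \ge\ \frac ln\,\varepsilon_n-V\,\frac{l(l+1)}{n(n+1)} .
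\end{equation}
Take $l=1$. Then $W_n^*-2V/n$ is nondecreasing and bounded, so $W_n^*$ converges. Summing \eqref{eq:growth} over $n\ge2$ gives $\sum_n\varepsilon_n/n\le V+V$.

Now fix $\delta>0$ and take $l=\lceil\delta n\rceil$. The left side of \eqref{eq:growth} tends to $0$, so $\limsup_n\varepsilon_n\le V\delta$. As $\delta$ is arbitrary, $\varepsilon_n\to0$.
\end{proof}

We write $\bar R=\lim_nR_n=\lim_nW_n^*$.

\subsection{Comparison with Arbitrary Mechanisms and Contracts}
\begin{theorem}[Optimality of Full Pass-Through]\label{thm:main}
In the general model, the following hold for all $n\ge2$ and $k\ge1$.
\begin{itemize}
\item Every symmetric design has revenue at most $R_n+\varepsilon_n$.
\item Every $k$-dispersed design has revenue at most $R_n+\varepsilon_n+Ve^{-H_k}$.
\end{itemize}
Here $\varepsilon_n\to0$ and $\sum_{n\ge2}\varepsilon_n/n\le2V$. In particular, a sequence of designs that are symmetric, or $k_n$-dispersed with $k_n\to\infty$, has revenue at most $\bar R+o(1)$.
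\end{theorem}

Two comments precede the proof.

\paragraph{What the theorem covers.}
A symmetric equilibrium of the second-price auction with contract $tq$ is a symmetric design. So the first item already contains the optimality of $t=\omega$ proved by Bu et al. It also covers contracts that are nonlinear or depend on $n$, menus, reserve prices, fees, and side bets that exploit correlation. The second item covers asymmetric mechanisms and equilibria.

\paragraph{The role of information.}
Types must be independent given the state. If bidders see all types before investing, they can coordinate, and full pass-through is no longer optimal even among linear contracts (Appendix~\ref{app:complete}).

\medskip
The key step is the following inequality.

\begin{lemma}[Selection Lemma]\label{lem:select}
Let $A_1,\dots,A_n$ be independent events with probabilities $p_1,\dots,p_n$. Let $E_i\subseteq A_i$ be disjoint events, each of probability at most $1/k$. Then
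\[
\Pr\Bigl[\bigcup_iE_i\Bigr]\le1-e^{-\sum_ip_i}+e^{-H_k}.
\]
\end{lemma}
\begin{proof}
Assume $p_1\ge\dots\ge p_n$. Put $r=1-\Pr[\bigcup_iE_i]$ and $b_i=\min\{1,r+i/k\}$. Then $b_0=r$ and $b_n=1$. For $i\ge1$ let $\alpha_i=1-p_i$ and $\beta_i=b_{i-1}/b_i$.

If none of $A_{t+1},\dots,A_n$ occurs, then either no $E_i$ occurs or one of $E_1,\dots,E_t$ does. Therefore
\[
\prod_{i>t}\alpha_i\le b_t=\prod_{i>t}\beta_i\qquad(0\le t<n).
\]
We pass from products to sums as in the classical lemma of \citet{weyl1949}. Set $\alpha_0=0$, and let $t_0$ be the last index with $\alpha_{t_0}=0$. For $t_0\le t<n$, the AM--GM inequality gives $\sum_{i>t}(\beta_i/\alpha_i-1)\ge0$. Multiplying by $\alpha_{t+1}-\alpha_t\ge0$ and summing over $t$ gives $\sum_{i>t_0}(\beta_i-\alpha_i)\ge0$. Hence $\sum_i\alpha_i\le\sum_i\beta_i$, that is,
\[
\sum_ip_i\ge\sum_i\frac{b_i-b_{i-1}}{b_i}.
\]

Let $\psi$ be the digamma function. For $x>0$ and $z\in[0,1]$ we have $\psi(x+1)-\psi(x+1-z)\le z/x$, because the left side is convex in $z$ and equality holds at $z=0$ and $z=1$. Apply this with $x=kb_i$ and $z=k(b_i-b_{i-1})$. The sum telescopes to
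\begin{equation}\label{eq:digamma}
\sum_ip_i\ge\psi(k+1)-\psi(kr+1).
\end{equation}

Next, $e^\psi$ has slope at most $1$ on $(0,\infty)$. This is known \citep{elezovic2000}, and here is a short proof. With $u_i=1/(x+i)$ for $i\ge0$, the trapezoid rule gives $u_i^2+2\sum_{l>i}u_l^2\ge2u_i$. Thus $\psi'(x)^2=(\sum_iu_i^2)^2\ge2\sum_iu_i^3=-\psi''(x)$. So $e^\psi$ is convex, and $e^{\psi(x)}\sim x$ bounds its slope by $1$.

Finally, $\psi(k+1)=\psi(1)+H_k\ge\ln k$. So \eqref{eq:digamma} yields
\[
e^{-\sum_ip_i}\le\frac{kr+e^{\psi(1)}}{e^{\psi(k+1)}}\le r+e^{-H_k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a design. Let $\sigma_1,\dots,\sigma_n$ be its action strategies and $\bar\sigma$ their average. Let $w^*$ be the winner's surplus, with $w^*=0$ if nobody wins. The bidders' utilities are nonnegative, so revenue is at most
\[
\E[w^*]-\sum_iC(\sigma_i)=\E_\zeta\int_0^V\Pr[w^*>y\mid\zeta]\,dy-nC(\bar\sigma).
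\]
If the design is symmetric, then $\Pr[w^*>y\mid\zeta]\le1-F_{\bar\sigma}(y)^n$. Revenue is then at most $W_n(\bar\sigma)\le W_n^*=R_n+\varepsilon_n$.

Suppose instead that it is $k$-dispersed, and condition on $\zeta$. Let $A_i$ be the event that bidder $i$ has surplus above $y$, and let $E_i$ be the event that $A_i$ occurs and $i$ wins. The $A_i$ are independent, and their probabilities sum to $n(1-F_{\bar\sigma}(y))$. By Lemma~\ref{lem:select} and $F\le e^{-(1-F)}$,
\[
\Pr[w^*>y\mid\zeta]\le1-F_{\bar\sigma}(y)^n+e^{-H_k}.
\]
So revenue is at most $W_n^*+Ve^{-H_k}$. The claims about $\varepsilon_n$ are Lemma~\ref{lem:rents}.
\end{proof}

\subsection{Tightness}
\begin{proposition}\label{prop:tight}
For all $k\ge1$ and $\delta\in(0,\frac12)$, there is a baseline instance with two actions, uniform types, linear $\Omega$ and $V=1+2\delta$ that has the following property. For every $n\ge\max\{k,2\}$, some $k$-dispersed design earns at least $\bar R+e^{-H_k}-2\delta$.
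\end{proposition}
\begin{proof}
Action $1$ gives quality $0$. Action $2$ gives quality $1$ and costs $c=e^{-H_k}$. Let $\Omega(q)=q$, $\vq(q)=\delta(1+q)$ and $B=1$. If each bidder invests with probability $p$, welfare is at most $2\delta+1-(1-p)^n-cnp$. Hence
\[
\bar R\le2\delta+\max_{x\ge0}\,(1-e^{-x}-cx)=2\delta+1-c-cH_k .
\]

Now let only bidders $1,\dots,k$ apply for the slot, and give it to the applicant with the largest index. If $i$ wins, she pays $1$ and receives $t_iq$, where $t_i=1+ck/i-2\delta(1-1/i)$. Let bidder $i$ apply and invest when $\theta\ge1-1/i$, and do neither otherwise.

An application by $i$ succeeds with probability $\prod_{l=i+1}^k(1-1/l)=i/k$. Applying and investing therefore gives her $2\delta(i/k)(\theta-1+1/i)$. Doing neither gives $0$, and doing only one of the two gives a negative utility. So this is an individually rational equilibrium in which each of the $k$ bidders wins with probability $1/k$. Its revenue is $\frac1k\sum_{i=1}^k(2-t_i)\ge1-cH_k$.
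\end{proof}

\section{Optimal Mechanisms and Contracts for Finite $n$}\label{sec:finite}
From here on we use the baseline model. In Theorem~\ref{thm:finite}(a) and (b), the type distributions and their supports may differ across bidders.

Let $h=(1-D)/d$, and let $\varphi(\theta)=\theta-h(\theta)$ be the virtual value. A distribution has a \emph{monotone hazard rate} (MHR) if $h$ is nonincreasing. The actions are \emph{identifiable} if no $\mathbf s_j$ is a mixture of the others. This always holds for $m=2$.

We use ironing \citep{myerson1981} in the following form. Let $\bar\rho$ be the least concave majorant of $\rho(p)=pD^{-1}(1-p)$, and let $\bphi(\theta)=\bar\rho'(1-D(\theta))$.\footnote{At kinks take a one-sided derivative. If $\bphi(0)=-\infty$, type $0$ takes action $1$ and never wins.} Then $\bphi$ is nondecreasing, tends to $B$ as $\theta\uparrow B$, and equals $\varphi$ under MHR. For bounded nondecreasing $f$ we have $\E[\varphi f]\le\E[\bphi f]$, with equality if $f$ is a function of $\bphi$.

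For a profile of action strategies, with bidder $i$ having type $\theta_i$ and taking action $a_i$, define
\[
\Phi=\E\Bigl[\max_i\,S_{a_i}\bigl(\bphi_i(\theta_i)\bigr)_+-\sum_ic_{a_i}\Bigr].
\]
We call $S_{a_i}(\bphi_i(\theta_i))$ the bidder's \emph{score}. Also put
\[
X(\theta)=D(\theta)^{n-1},\qquad L(g,\lambda)=\max_j\{\lambda S_j(g)_+-c_j\}.
\]

\begin{theorem}[Optimal Design]\label{thm:finite}
Fix $n$.
\begin{enumerate}
\item[(a)] $\Phi$ attains its maximum $\Phi_n^*$ at a profile of nondecreasing pure strategies. No design earns more than $\Phi_n^*$.
\item[(b)] If all distributions are MHR, or if the actions are identifiable, some design earns $\Phi_n^*$. Bidders report their types, and the highest positive score wins. Under MHR, a winner $i$ who reported $z$ receives, up to an additive constant, the contract
\[
T_z(q)=\Omega(q)-h_i(z)\,\vq(q).
\]
\item[(c)] For a common MHR distribution, the best symmetric design earns $n\,\E[L(\varphi(\theta),X(\theta))]$. It gives the slot to the highest report above a reserve and uses the same contracts.
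\end{enumerate}
\end{theorem}

\paragraph{Interpretation.}
Part (a) reduces the joint design problem to a choice of $n(m-1)$ thresholds. The contract in (b) deducts an information rent from full pass-through, and the deduction vanishes at the top type. In (c) the winner's type is close to $B$ when $n$ is large, so the contract is close to $\Omega$. Without either hypothesis in (b), the value $\Phi_n^*$ may be out of reach even if $\varphi$ is nondecreasing (Appendix~\ref{app:example}).

\paragraph{The cost of ignoring the deduction.}
As $\lambda$ increases from $0$ to $\infty$, the maximizer of $\lambda S_j(g)-c_j$ runs through actions $1=j_0<j_1<\dots<j_r$, where we ignore ties at breakpoints. This sequence is determined by the signs of finitely many affine functions of $g$. It is therefore the same for all $g<B$ close to $B$, and we fix it. Let $\Delta_\ell\nu=\nu_{j_\ell}-\nu_{j_{\ell-1}}$, define $\Delta_\ell c$ and $\Delta_\ell\bar w$ likewise, and put $\lambda_\ell=\Delta_\ell c/\Delta_\ell\bar w>0$.

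\begin{theorem}[Exact Rate]\label{thm:rate}
Suppose that $d$ is continuously differentiable on a neighborhood of $B$ in $[0,B]$. The supremum of the revenue over symmetric designs is
\[
R_n+\frac{\kappa+o(1)}{n^2},\qquad
\kappa=\frac1{2d(B)^2}\sum_{\ell:\,\lambda_\ell<1}\frac{(\lambda_\ell\ln\lambda_\ell)^2(\Delta_\ell\nu)^2}{\Delta_\ell c}.
\]
\end{theorem}

This theorem needs neither MHR nor identifiability. The constant $\kappa$ is positive exactly when $\bar w_j-c_j>\bar w_1$ for some $j$. The proof is in Appendix~\ref{app:rate}.

\subsection{Revenue and Implementation}
Fix a design and a bidder, and let $U(\theta)$ be her best attainable interim utility. A message that wins with probability $x$, combined with action $j$, gives a utility that is affine in $\theta$ with slope $x\nu_j$. So $U$ is convex and Lipschitz, and almost surely $U'(\theta)=x\nu_j$ for the message and action that she chooses. Moreover $\E[U]=U(0)+\E[hU']$ and $U(0)\ge0$. Subtracting utilities from welfare gives
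\begin{equation}\label{eq:revenue}
\text{revenue}=\sum_i\E\bigl[\mathbf 1\{i\text{ wins}\}\,S_{a_i}(\varphi_i(\theta_i))-c_{a_i}\bigr]-\sum_iU_i(0).
\end{equation}

\begin{lemma}[Ordering]\label{lem:order}
Let $\Gamma$ be convex and nondecreasing. Call $j$ \emph{optimal at $g$} if it maximizes $\Gamma(S_j(g))-c_j$.
\begin{enumerate}
\item[(i)] If $j$ is optimal at $g$ and $j'$ is optimal at $g'>g$, then $j\le j'$ and $S_j(g)<S_{j'}(g')$.
\item[(ii)] If $j$ is optimal at $g$ and $x$ is a subgradient of $\Gamma$ at $S_j(g)$, then $j$ maximizes $xS_l(g)-c_l$ over $l$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $j'<j$. The increment of $\Gamma$ from $S_{j'}(g)$ to $S_j(g)$ is at least $c_j-c_{j'}>0$, so $S_{j'}(g)<S_j(g)$. Passing to $g'$ moves both endpoints to the right and strictly lengthens the interval. By convexity the increment strictly grows, which contradicts the optimality of $j'$. Thus $j\le j'$. If $j<j'$, optimality of the costlier action forces $S_{j'}(g')>S_j(g')$. In either case $S_{j'}(g')\ge S_j(g')>S_j(g)$.

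Part (ii) follows from $c_l-c_j\ge\Gamma(S_l(g))-\Gamma(S_j(g))\ge x(S_l(g)-S_j(g))$.
\end{proof}

The next lemma rules out joint deviations in report and action.

\begin{lemma}[Implementation]\label{lem:impl}
Suppose that a bidder who reports $z$ wins with probability $x(z)$. Let $x$ and $a:[0,B]\to[m]$ be nondecreasing, and suppose that $a(z)$ maximizes $x(z)S_j(z-\eta(z))-c_j$ for every $z$. If $\eta$ is nonincreasing, or if the actions are identifiable, then there are prices and contracts for the winner under which type $\theta$ optimally reports $\theta$, plays $a(\theta)$, and earns
\[
U(\theta)=\int_0^\theta x(z)\nu_{a(z)}\,dz.
\]
For nonincreasing $\eta$, the contract for report $z$ is $\Omega-\eta(z)\vq$.
\end{lemma}
\begin{proof}
For either family of contracts below, set the price for report $z$ so that type $z$ earns $U(z)$ by reporting $z$ and playing $a(z)$. No price is needed when $x(z)=0$, since then $a(z)=1$ and $U(z)=0$. Adding one constant to both the price and the contract makes both nonnegative. Let $u(\theta,z)$ be the utility of type $\theta$ who reports $z$ and then acts optimally. It suffices to show that $u(\theta,z)\le U(\theta)$.

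\emph{Nonincreasing $\eta$.} Up to a term depending only on $z$, we have $u(\theta,z)=\max_j\{x(z)S_j(\theta-\eta(z))-c_j\}$, and $u(z,z)=U(z)$. Fix $z$. For all but finitely many $\theta$ the maximizer $j$ is unique, and $\partial_\theta u(\theta,z)=x(z)\nu_j$.

Observe that if a higher action beats a lower one in $xS_\cdot(g)-c_\cdot$, weakly or strictly, then it continues to do so when $x$ and $g$ increase. Indeed, the difference of the two values of $S$ must be positive, and it increases with $g$.

For $\theta>z$ we have $x(z)\le x(\theta)$ and $\theta-\eta(z)\le\theta-\eta(\theta)$. The observation gives $j\le a(\theta)$, so $\partial_\theta u(\theta,z)\le U'(\theta)$. For $\theta<z$ all these inequalities reverse. Integrating from $z$ to $\theta$ gives $u(\theta,z)\le U(\theta)$.

\emph{Identifiable actions.} By separation, for each $j$ there is a bounded function $f_j$ with $\E_{\mathbf s_j}[f_j]=0$ and $\E_{\mathbf s_l}[f_j]\le-B\nu_m$ for all $l\ne j$. Use the contract $\Omega-\eta(z)\vq+f_{a(z)}$. Since $|(\theta-z)(\nu_l-\nu_{a(z)})|\le B\nu_m$, action $a(z)$ is optimal for every type that reports $z$. Hence $u(\theta,z)=U(z)+(\theta-z)x(z)\nu_{a(z)}$, which is at most $U(\theta)$ because $x\nu_a$ is nondecreasing.
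\end{proof}

\begin{lemma}[Symmetric Strategies]\label{lem:sym}
Let types be i.i.d., and let $g$ be bounded and nondecreasing. The maximum of
\[
\E\Bigl[\max_iS_{a_i}(g(\theta_i))_+-\sum_ic_{a_i}\Bigr]
\]
over common action strategies is $n\,\E[L(g(\theta),X(\theta))]$. If $g$ is strictly increasing, every maximizer agrees almost everywhere with a nondecreasing pure strategy $a$ with the following properties. The function $Y(\theta)=S_{a(\theta)}(g(\theta))$ is strictly increasing. With $x=X\cdot\mathbf 1\{Y>0\}$, action $a(\theta)$ maximizes $x(\theta)S_j(g(\theta))-c_j$, and the maximum value is $L(g(\theta),X(\theta))$.
\end{lemma}
\begin{proof}
First let $g$ be strictly increasing. Apply Lemma~\ref{lem:eq} with the surpluses $S_j(g(\theta))_+$. A maximizer exists and is a best response to $\Gamma(y)=\E(y-M)_+$, where $M\ge0$ is the highest rival surplus. Let $a(\theta)$ be the least action that is optimal at $g(\theta)$. By Lemma~\ref{lem:order}(i), $a$ is nondecreasing, $Y$ is strictly increasing, and the optimal action is unique at all but finitely many types.

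It follows that $\Pr[M<Y(\theta)_+]\le X(\theta)\le\Pr[M\le Y(\theta)_+]$. So $X(\theta)$ is a subgradient of $\Gamma$ at $Y(\theta)_+$. Since $\Gamma(y)=\Gamma(y_+)$, the inequality in the proof of Lemma~\ref{lem:order}(ii) shows that $a(\theta)$ attains $L(g(\theta),X(\theta))$. In particular $a(\theta)=1$ when $Y(\theta)\le0$. This gives the claims about $x$. The highest type has the highest surplus, which gives the formula for the maximum.

For nondecreasing $g$, apply the formula to $g(\theta)+\delta\theta$ and let $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
(a) Each $U_i'$ is nondecreasing. So replacing $\varphi_i$ by $\bphi_i$ in \eqref{eq:revenue} can only increase it, and the revenue is at most the value of $\Phi$ at the design's action strategies.

Let $M_i$ be the maximum of $0$ and the scores of $i$'s rivals, and let $\Gamma_i(y)=\E(y-M_i)_+$. As a function of $i$'s strategy, $\Phi$ equals a constant plus $\E[\Gamma_i(S_{a_i}(\bphi_i))-c_{a_i}]$. Go through the bidders once, each time replacing the strategy by the least action that is optimal at $\bphi_i(\theta)$ for the current $\Gamma_i$. This does not lower $\Phi$. By Lemma~\ref{lem:order}, it produces nondecreasing pure strategies that are functions of the $\bphi_i$. Up to null sets, nondecreasing pure profiles are parametrized by a compact set of thresholds, on which $\Phi$ is continuous by dominated convergence. So the maximum is attained.

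(b) Apply the same pass to a maximizer. The result is a maximizer in which each $a_i$ is a function of $\bphi_i$. By maximality, $a_i(\theta)$ is optimal at $\bphi_i(\theta)$ for the final $\Gamma_i$ outside a null set. On that set, replace it by the least optimal action. This changes no $\Gamma_l$, and $a_i$ remains a function of $\bphi_i$.

Give the slot to the highest positive score computed from the reports, breaking ties by index. The winning probability $x_i(z)$ is a nondecreasing function of $i$'s score, and it is a subgradient of $\Gamma_i$ at that score. By Lemma~\ref{lem:order}, the functions $x_i$, $a_i$ and $\eta(z)=z-\bphi_i(z)$ satisfy the hypotheses of Lemma~\ref{lem:impl}. Under MHR, $\eta=h_i$. We obtain a design with $U_i(0)=0$. Since $U_i'=x_i\nu_{a_i}$ is a function of $\bphi_i$, ironing loses nothing in \eqref{eq:revenue}, and the revenue is $\Phi_n^*$.

(c) Here $\varphi$ is bounded and strictly increasing. The upper bound follows from \eqref{eq:revenue} and Lemma~\ref{lem:sym} with $g=\varphi$. To attain it, give the slot to the highest report $z$ provided that $Y(z)>0$, and apply Lemma~\ref{lem:impl} with $\eta=h$.
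\end{proof}

\section{Unrestricted Designs in Large Markets}\label{sec:unrestricted}
Proposition~\ref{prop:tight} shows that the pass-through auction is not always asymptotically optimal among all designs. We now determine when it is, in the baseline model with i.i.d.\ types.

In a large market, the bidders with types near $B$ who take action $j$ form a Poisson crowd of some intensity $\xi_j\ge0$. Put $\Lambda_\xi(y)=\sum_{j:\bar w_j>y}\xi_j$. For a distribution function $F$, define
\[
J(F,\xi)=\bar w_1+\int_{\bar w_1}^V\bigl(1-F(y)e^{-\Lambda_\xi(y)}\bigr)\,dy-\sum_jc_j\xi_j,\qquad
\calV(F)=\sup_{\xi\ge0}J(F,\xi).
\]
This is the virtual surplus of the best crowd when an extra score with distribution $F$ is available for free. We write $\calV(1)$ when there is no extra score. For a pure strategy $a$, let $G_a$ be the distribution function of the score $S_{a(\theta)}(\bphi(\theta))$.

\begin{theorem}\label{thm:iff}
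We have $\bar R=\calV(1)$. Consider the condition
\begin{equation}\label{eq:test}
\calV(G_a)-C(a)\le\calV(1)\quad\text{for every nondecreasing }a:[0,B]\to[m].
\end{equation}
If \eqref{eq:test} holds, then no design earns more than $\bar R$, for any $n$. If it fails, and the distribution is MHR or the actions are identifiable, then the optimal revenue exceeds $\bar R$ by a positive constant for all large $n$.
\end{theorem}

A test on one bidder suffices because extra scores remain substitutes after the crowd is re-optimized.

\begin{lemma}\label{lem:exchange}
For distribution functions $F$ and $G$, we have $\calV(FG)+\calV(1)\le\calV(F)+\calV(G)$.
\end{lemma}
\begin{proof}
Fix $\xi$ and $\xi'$; we bound $J(FG,\xi)+J(1,\xi')$. The function $J$ is continuous in $\xi$, and it is $1$-Lipschitz in $F\in L^1[\bar w_1,V]$. By approximation, we may assume that $\xi,\xi'\in\delta\mathbb Z^m$ and that $F=e^{-A}$ and $G=e^{-A'}$ on $[\bar w_1,V)$. Here $A(y)$ and $A'(y)$ are $\delta$ times the numbers of points above $y$ in two finite multisets. Represent $\xi$ by $\xi_j/\delta$ points at each $\bar w_j$, and likewise $\xi'$.

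Color the points of $A$ and $\xi$ red and the points of $A'$ blue, and call all of these positive. Call the points of $\xi'$ negative. Scan all points from top to bottom. Match each point with an earlier unmatched point of the opposite sign, if there is one. At every moment, the unmatched points all have the same sign.

Split $\xi'=\xi^{\rm r}+\xi^{\rm b}$, where $\xi^{\rm b}$ counts the negative points that are eventually matched to blue points. Put
\[
Z=A+\Lambda_\xi-\Lambda_{\xi^{\rm r}},\qquad Z'=A'-\Lambda_{\xi^{\rm b}} .
\]
Pairs matched above $y$ cancel in $Z(y)$ and $Z'(y)$. What remains are the points that are unmatched when the scan reaches $y$, so $Z(y)Z'(y)\ge0$. Hence $e^{-Z}+e^{-Z'}\le1+e^{-Z-Z'}$. Multiplying by $e^{-\Lambda_{\xi'}}$ gives
\[
Fe^{-\Lambda_{\xi+\xi^{\rm b}}}+Ge^{-\Lambda_{\xi^{\rm r}}}\le e^{-\Lambda_{\xi'}}+FGe^{-\Lambda_\xi}.
\]
The total intensity is $\xi+\xi'$ on both sides, so the costs agree. Therefore $J(FG,\xi)+J(1,\xi')\le J(F,\xi+\xi^{\rm b})+J(G,\xi^{\rm r})\le\calV(F)+\calV(G)$.
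\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Given a common strategy, raise every type to $B$ while keeping its action, and let $\xi_j$ be $n$ times the probability of action $j$. Since $(1-p)^n\ge e^{-np}-1/n$ on $[0,1]$, we get $W_n^*\le\calV(1)+V/n$.

Conversely, fix $\xi$. Let each bidder play action $j$ on a band of types of probability $\xi_j/n$, with the bands stacked at the top of $[0,B]$, and action $1$ elsewhere. The total cost is $\sum_jc_j\xi_j$. The highest surplus converges in distribution to the law on $[\bar w_1,V]$ with distribution function $e^{-\Lambda_\xi}$. Hence $\bar R=\calV(1)$.

The highest score has the same limit law, since $\bphi(\theta)\to B$ as $\theta\uparrow B$. Letting one bidder use $a$ instead gives $\liminf_n\Phi_n^*\ge\calV(G_a)-C(a)$. Together with Theorem~\ref{thm:finite}(b), this proves the last claim.

Now assume \eqref{eq:test}, and let $(a_1,\dots,a_n)$ be a nondecreasing maximizer of $\Phi$. Taking $\xi=0$ and then applying Lemma~\ref{lem:exchange} repeatedly,
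\[
\Phi_n^*\le\calV\Bigl(\prod_iG_{a_i}\Bigr)-\sum_iC(a_i)\le\calV(1)+\sum_i\bigl(\calV(G_{a_i})-\calV(1)-C(a_i)\bigr)\le\calV(1).
\]
Theorem~\ref{thm:finite}(a) completes the proof.
\end{proof}

For two actions the condition is explicit and applies to every distribution.

\begin{corollary}\label{cor:two}
Let $m=2$ and $\Delta=\bar w_2-\bar w_1>c_2$. Put $p_0=\ln(\Delta/c_2)$ and
\[
\chi(p)=\begin{cases}\Delta(1-e^{-p}),&p\le p_0,\\ \Delta-c_2+c_2(p-p_0),&p>p_0.\end{cases}
\]
The pass-through auction is asymptotically optimal among all designs if and only if
\[
p\,\bigl(S_2(D^{-1}(1-p))-\bar w_1\bigr)\le\chi(p)\quad\text{for all }p\in[0,1].
\]
For uniform types, this is equivalent to $\Omega_2-\Omega_1\le B(\nu_1+\nu_2)$.
\end{corollary}
\begin{proof}
Let $a$ invest on the top fraction $p$ of types, and put
\[
\varrho(p)=\int_{\bar w_1}^{\bar w_2}(1-G_a)\,dy=\int_0^p\bigl(S_2(\bar\rho'(u))-\bar w_1\bigr)_+du.
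\]
Then $\calV(G_a)=\bar w_2-\min_{\xi\ge0}\{(\Delta-\varrho(p))e^{-\xi}+c_2\xi\}$ and $\calV(1)=\bar w_2-c_2(1+p_0)$. So \eqref{eq:test} says that $\varrho(p)\le\Delta-c_2e^\xi(1+p_0-p-\xi)$ for all $p\in[0,1]$ and $\xi\ge0$. The right side is smallest at $\xi=(p_0-p)_+$, where it equals $\chi(p)$.

The function $\varrho$ is the least nondecreasing concave majorant of the left side of the stated inequality. Since $\chi$ is nondecreasing and concave, the two conditions are equivalent.

For uniform types the left side is $p\Delta-p^2B\nu_2$. Now $\chi(p)\ge\Delta(p-p^2/2)$, with equality up to $O(p^3)$ near $0$. So the condition is $\Delta\le2B\nu_2$, which is the stated inequality.
\end{proof}

\section{Conclusion and Future Work}\label{sec:conclusion}
In a large market, the limiting revenue of full pass-through cannot be improved by richer contracts or payment rules alone. Any gain requires some bidder to keep a non-vanishing chance of winning, and $Ve^{-H_k}$ is the exact worst-case gain when each bidder's chance is at most $1/k$.

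Three problems remain open. We do not know the optimal design for finite $n$ when hazard rates are not monotone and actions are not identifiable. Our optimal contracts for finite $n$ may decrease in quality, so the optimum under a monotonicity or linearity constraint may differ. Finally, we have no general result for the case in which bidders learn about individual rivals before investing.

\begin{thebibliography}{99}\small
\bibitem[Andreyanov et al.(2024)]{aks2024} P.~Andreyanov, I.~Krasikov, and A.~Suzdaltsev. Scoring and favoritism in optimal procurement design. arXiv:2411.12714, 2024.
\bibitem[Andreyanov et al.(2026)]{aks2026} P.~Andreyanov, I.~Krasikov, and A.~Suzdaltsev. Reduced forms: Feasibility, extremality, optimality. arXiv:2602.17812, 2026.
\bibitem[Border(1991)]{border1991} K.~C. Border. Implementation of reduced form auctions: A geometric approach. \emph{Econometrica}, 59(4), 1991.
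\bibitem[Bu et al.(2026)]{bu2026} X.~Bu, J.~Jin, J.~Ke, P.~Lu, B.~Tao, X.~Yan, C.~Yang, H.~Yang, and Z.~Zhu. Auctions with contract design. arXiv:2607.13795, 2026.
\bibitem[Celik and Yilankaya(2009)]{celik2009} G.~Celik and O.~Yilankaya. Optimal auctions with simultaneous and costly participation. \emph{B.E. Journal of Theoretical Economics}, 9(1), 2009.
\bibitem[Che(1993)]{che1993} Y.-K. Che. Design competition through multidimensional auctions. \emph{RAND Journal of Economics}, 24(4), 1993.
\bibitem[Elezovi\'c et al.(2000)]{elezovic2000} N.~Elezovi\'c, C.~Giordano, and J.~Pe\v{c}ari\'c. The best bounds in Gautschi's inequality. \emph{Mathematical Inequalities \& Applications}, 3(2), 2000.
\bibitem[Gershkov et al.(2021)]{gershkov2021} A.~Gershkov, B.~Moldovanu, P.~Strack, and M.~Zhang. A theory of auctions with endogenous valuations. \emph{Journal of Political Economy}, 129(4), 2021.
\bibitem[Laffont and Tirole(1987)]{laffont1987} J.-J. Laffont and J.~Tirole. Auctioning incentive contracts. \emph{Journal of Political Economy}, 95(5), 1987.
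\bibitem[Levin and Smith(1994)]{levin1994} D.~Levin and J.~L. Smith. Equilibrium in auctions with entry. \emph{American Economic Review}, 84(3), 1994.
\bibitem[McAfee and McMillan(1987)]{mcafee1987} R.~P. McAfee and J.~McMillan. Competition for agency contracts. \emph{RAND Journal of Economics}, 18(2), 1987.
\bibitem[Moreno and Wooders(2011)]{moreno2011} D.~Moreno and J.~Wooders. Auctions with heterogeneous entry costs. \emph{RAND Journal of Economics}, 42(2), 2011.
\bibitem[Murota(2003)]{murota2003} K.~Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.
\bibitem[Myerson(1981)]{myerson1981} R.~B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6(1), 1981.
\bibitem[Quint and Kojima(2026)]{quint2026} D.~Quint and F.~Kojima. Symmetric equilibrium in pre-auction investment. Working paper UTMD-070, University of Tokyo, revised 2026.
\bibitem[Rogerson(1992)]{rogerson1992} W.~P. Rogerson. Contractual solutions to the hold-up problem. \emph{Review of Economic Studies}, 59(4), 1992.
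\bibitem[Stegeman(1996)]{stegeman1996} M.~Stegeman. Participation costs and efficient auctions. \emph{Journal of Economic Theory}, 71(1), 1996.
\bibitem[Weyl(1949)]{weyl1949} H.~Weyl. Inequalities between the two kinds of eigenvalues of a linear transformation. \emph{Proceedings of the National Academy of Sciences}, 35(7), 1949.
\bibitem[Yan(2011)]{yan2011} Q.~Yan. Mechanism design via correlation gap. In \emph{Proceedings of SODA}, 2011.
\end{thebibliography}

\appendix
\section{Omitted Details in Sect.~\ref{sec:spa}: Complete Information}\label{app:complete}
Take the baseline model with $m=2$ and $\Omega(q)=\omega q$, but let every bidder see all types before investing. Let $\mu_j$ be the mean quality of action $j$, with $\mu_2>\mu_1$, and put $\Delta=\bar w_2-\bar w_1$. As in Bu et al., let $K=(c_2-B(\nu_2-\nu_1))/(\mu_2-\mu_1)$. Assume $0<K<\omega$, so that $\Delta>c_2$.

Consider the second-price auction with contract $tq$, where $K<t<\omega$. Let the highest type invest if $\theta(\nu_2-\nu_1)+t(\mu_2-\mu_1)\ge c_2$, and let nobody else invest. This is an equilibrium. If the highest type invests, any other investor would lose. If she does not, any other bidder would gain less than $c_2$ from investing. Each bidder wins with probability $1/n$, and the revenue tends to $\bar w_1+(\omega-t)(\mu_2-\mu_1)$. As $t\downarrow K$, this approaches $\bar w_1+\Delta-c_2$.

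Now take any equilibrium with $t=\omega$, and let $p$ be the probability that at least two bidders invest. The revenue is the expected second-highest bid, so it is at most $\bar w_1+p\Delta$. It is also at most the welfare, which is at most $\bar w_1+\Delta-c_2-pc_2$. Together these bound it by
\[
\bar w_1+(\Delta-c_2)\frac{\Delta}{\Delta+c_2}<\bar w_1+\Delta-c_2 .
\]
So full pass-through is not asymptotically optimal under complete information.

\section{Omitted Details in Sect.~\ref{sec:finite}}
\subsection{Proof of Theorem~\ref{thm:rate}}\label{app:rate}
Near $B$ we have $h'=-1-hd'/d<0$. Choose $\theta_0\in(0,B)$ so that $h$ decreases on $[\theta_0,B]$ and the sequence $j_0,\dots,j_r$ applies to every $g\in[\theta_0,B)$. Choose $\theta_1\in(\theta_0,B)$ with $\varphi(\theta_1)\ge\theta_0$. Below, $\simeq$ means equality up to $O(nD(\theta_1)^{n-1})$, which is exponentially small. For large $n$, the strategies from Lemma~\ref{lem:sym} used below play action $1$ on $[0,\theta_1]$, so this interval contributes only such an error.

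\paragraph{The best symmetric design.}
The function $g_+(\theta)=\varphi(\max\{\theta,\theta_1\})$ is nondecreasing. It is at least $\varphi$ everywhere, because $\varphi(\theta)\le\theta$ and $\varphi$ increases on $[\theta_0,B]$. By \eqref{eq:revenue} and Lemma~\ref{lem:sym}, no symmetric design earns more than $n\,\E[L(g_+,X)]$.

For a lower bound, take $\eta(\theta)=h(\max\{\theta,\theta_1\})$ and $g_-(\theta)=\theta-\eta(\theta)$. Lemmas~\ref{lem:sym} and~\ref{lem:impl} give a symmetric design with revenue $n\,\E[xS_a(\varphi)-c_a]$. Both $g_+$ and $g_-$ equal $\varphi$ on $[\theta_1,B]$. So the supremum $R_n^{\rm sym}$ over symmetric designs satisfies
\[
R_n^{\rm sym}\simeq n\int_{\theta_1}^BL(\varphi,X)\,dD .
\]

\paragraph{The pass-through auction.}
Apply Lemmas~\ref{lem:eq} and~\ref{lem:sym} with $g(\theta)=\theta$. In a symmetric equilibrium the highest type wins, $a(\theta)$ maximizes $X(\theta)S_j(\theta)-c_j$, and $U(0)=0$. By \eqref{eq:revenue},
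\[
R_n\simeq n\int_{\theta_1}^B\bigl(XS_a(\varphi)-c_a\bigr)\,dD .
\]

\paragraph{The difference.}
Let $N_\ell(g,\lambda)=\lambda(S_{j_\ell}(g)-S_{j_{\ell-1}}(g))-\Delta_\ell c$ be the net gain from step $\ell$. For $g\in[\theta_0,B)$ we have $L(g,\lambda)=\lambda S_1(g)+\sum_\ell N_\ell(g,\lambda)_+$. Almost every type $\theta\ge\theta_1$ takes, in equilibrium, exactly the steps with $N_\ell(\theta,X)>0$. Since $N_\ell(\varphi,X)\le N_\ell(\theta,X)$,
\[
R_n^{\rm sym}-R_n\simeq\sum_\ell n\int_{\theta_1}^B-N_\ell(\varphi,X)\,\mathbf 1\{N_\ell(\varphi,X)<0<N_\ell(\theta,X)\}\,dD .
\]

Fix $\ell$ and change variables to $\lambda=X(\theta)$. The integrand vanishes unless $\lambda>\lambda_\ell$, so only steps with $\lambda_\ell<1$ contribute. Put $\beta(\lambda)=\ln(1/\lambda)/d(B)$. Uniformly for $\lambda\in[\lambda_\ell,1]$, we have $n\,dD=(1+o(1))\,d\lambda/\lambda$, and both $B-\theta$ and $h(\theta)$ equal $(\beta(\lambda)+o(1))/n$. Hence
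\begin{align*}
N_\ell(\theta,X)&=(\lambda-\lambda_\ell)\Delta_\ell\bar w-\frac{\lambda\beta(\lambda)\Delta_\ell\nu+o(1)}n,\\
N_\ell(\varphi,X)&=(\lambda-\lambda_\ell)\Delta_\ell\bar w-\frac{2\lambda\beta(\lambda)\Delta_\ell\nu+o(1)}n .
\end{align*}
Put $s=n(\lambda-\lambda_\ell)\Delta_\ell\bar w$ and $b=\lambda_\ell\beta(\lambda_\ell)\Delta_\ell\nu$. The integrand is supported on a bounded range of $s$. On that range, $nN_\ell(\theta,X)\to s-b$ and $nN_\ell(\varphi,X)\to s-2b$ uniformly. So $n^2$ times the $\ell$-th term tends to
\[
\frac1{\lambda_\ell\Delta_\ell\bar w}\int_b^{2b}(2b-s)\,ds=\frac{b^2}{2\Delta_\ell c}.
\]
Summing over $\ell$ gives $\kappa$.\qed

\subsection{Theorem~\ref{thm:finite}(b) Needs a Hypothesis}\label{app:example}
Let $q\in\{0,1\}$, $\vq(q)=1+2q$ and $\Omega=0$. Three actions give $q=1$ with probabilities $0,\frac12,1$ at costs $0,1,4$, so $\nu=(1,2,3)$. Define a distribution on $[0,10]$ by $h=1$ on $[0,3]$, $h=\theta-2$ on $[3,6]$, and $h=10-\theta$ on $[6,10]$. Then $\varphi$ is nondecreasing and equals $2$ on $[3,6]$.

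First consider a single bidder, and suppose that a sequence of designs has revenue tending to $\Phi_1^*$. For types in $[3,6]$, the virtual surplus $2x\nu_j-c_j$ is uniquely maximized at $(x,j)=(1,2)$. By \eqref{eq:revenue}, the pair chosen by these types tends to $(1,2)$ in probability. Thus $U(6)-U(3)\to6$. Also, there are types $z\to3$ that optimally choose action $2$ and a message with $x\to1$.

Fix such a type and message, and let $\pi_j$ be her payoff from action $j$ before its cost. Since $\mathbf s_2$ is the average of $\mathbf s_1$ and $\mathbf s_3$, we have $\pi_3-\pi_2=\pi_2-\pi_1\ge1$. So action $3$ gives her at least $U(z)-2$. By copying this message and playing action $3$, type $6$ earns at least $U(z)-2+3x(6-z)=U(3)+7-o(1)$. This is a contradiction, so the supremum of the revenue is strictly below $\Phi_1^*$.

Now add a second bidder with types in $[0,\delta]$. This does not lower the maximum of $\Phi$. It raises the supremum of the revenue by at most $3\delta$, because the auctioneer could simulate her and her expected payment is at most $3\delta$. For small $\delta$, the gap therefore persists with two bidders.

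\end{document}
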